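# Markets without Memory: The Best Equilibrium under Aggregate Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-lived seller posts prices to short-lived buyers who have private signals about a common value and cannot see time on the market. Trade is efficient only in high states, and the seller's reservation value is weakly increasing in the state. This paper determines how much information equilibrium trade can use. With a constant reservation value, the largest surplus of an equilibrium with positive profit equals, at every level of frictions, the surplus of the best time-invariant acceptance rule. A single posted price attains it. This holds if the seller starts out uninformed or if there are two states. As frictions vanish, a corresponding bound holds with any set of states and a privately informed seller, and it covers all equilibria when the reservation value rises at a positive rate with the buyers' value. The best time-invariant rule yields at least half of what a planner without the seller's signal can achieve, and one half is tight.

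## 1 Introduction

This paper asks how much of the traders' information an opaque market can put to use. A seller with one good meets a long sequence of buyers. Nobody knows whether the good is worth more to them than to the seller, and each trader has a noisy signal. Every day without a sale is bad news, so an efficient market would eventually withdraw the good. Buyers, however, do not see how long it has been for sale. A homeowner, for instance, can relist.

Preusser (2025) introduced this model and solved the commitment problem for small frictions. He showed that no equilibrium attains the commitment profit. He also constructed one equilibrium, for a reservation value that falls with the state. These results leave open what equilibria can achieve. A seller could vary prices and messages over time, and buyers could draw inferences from both. Some such arrangement might come arbitrarily close to efficiency.

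This paper answers the question for the usual payoffs of adverse selection, where the reservation value is constant or rises with the state. *The market can do no better than a rule that treats every buyer identically and remembers nothing.*

Theorem 1 establishes this at every level of frictions, under two regularity conditions. For a constant reservation value, these conditions hold whenever the seller earns a positive profit, and a single price attains the bound. One consequence is that the odds of a sale respond to the state no more strongly than one buyer's signal does, however many buyers inspect the good.

The reason is that the seller uses information in the wrong direction. Efficiency requires a pessimistic seller to slow down and leave. A pessimistic seller instead gains most from speed, and cuts the price. Showing this for arbitrary demand and any set of states is the main difficulty, since the seller's belief is then infinite-dimensional and each price affects what the seller learns.

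Theorem 2 treats a privately informed seller as frictions vanish. The bound becomes an explicit logistic formula that does not involve the seller's signal. If the reservation value rises at a positive rate with the buyers' value, it applies to every equilibrium, with no regularity condition.

Theorem 3 measures the loss. The best memoryless rule yields at least half of the surplus of a planner who has the buyers' signals but not the seller's. The constant is tight for every signal distribution and every level of frictions. In the limit, the guarantee also holds for Preusser's decreasing reservation values.

**Related literature.** The model and the comparison of trading rules at the state where the surplus changes sign are taken from Preusser (2025), who builds on Karlin and Rubin (1956) and Lehmann (1988).

Zhu (2012), Lauermann and Wolinsky (2016), Kaya and Kim (2018), and Akkar (2025) study sequential markets with two states and privately informed short-lived traders. Akkar is closest. In his model trade occurs at the seller's reservation value, and with bounded signals the surplus in a large market falls to its no-information level. Here the seller sets prices, and Corollary 1 says exactly when the market can beat that level. Hörner and Vieille (2009) compare public and private offers when trade is always efficient. Durvasula and Roughgarden (2026) bound the worst equilibrium of one-shot bilateral trade with interdependent values.

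Lazear (1986), Bose et al. (2006), and Mason and Välimäki (2011) study sellers who learn from sales or their absence. Falling prices are familiar from this work. Lemma 2 derives them for every best reply to any downward-sloping demand in the present model. Slow trade as a deterrent to low-quality sellers appears in Guerrieri and Shimer (2014). With two states, the bound takes the form that Hellman and Cover (1970) found for a decision-maker with one bit of memory.

## 2 Model

The game is that of Preusser (2025). Throughout, "increasing" and "decreasing" are meant weakly.

**States and payoffs.** The state $\omega$ has prior $\mu$, whose support has convex hull $\Omega=[\underline\omega,\bar\omega]$. Expectations $\mathbb E$ are under $\mu$. There are *two states* if $\mu$ is supported on two points. The buyers' value $v_B$ and the seller's reservation value $v_S$ are continuous, and $v_B$ is strictly increasing. A sale at price $p$ pays the buyer $v_B-p$ and the seller $p-v_S$. The surplus $v=v_B-v_S$ is negative below an interior state $\omega_0$ and positive above it.

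**Assumption 1.** The reservation value $v_S$ is increasing.

This is maintained except in Section 4.2.

**Information.** Each buyer draws a signal $j\in\{1,\dots,n\}$, $n\ge2$, with probability $f_j(\omega)>0$, continuous in $\omega$. The seller draws a type $y$ from a compact interval, with a continuous, positive, strictly log-supermodular density $g(y|\omega)$. All draws are conditionally independent. The case in which the seller has *no type* is also considered.

**Assumption 2.** For $i<j$, the ratio $f_i/f_j$ is strictly increasing.

This is stronger than Preusser's assumption, which ranks only the best signal against the others. Write $\varphi=f_1$ for the probability of the best signal.

**Trade.** Time is continuous and the horizon is infinite. Buyers arrive unobserved at rate one, and the market breaks down at rate $\lambda>0$. At each date the seller either withholds the good or displays a message and a price in $[\min v_B,\max v_B]$. A buyer sees only this display and their own signal, and then buys or leaves.

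**Solution concept.** In an *equilibrium*, the seller's type-dependent path of displays maximizes expected profit. The buyers' acceptance rule is optimal given Bayesian beliefs, which weight each date, type, and state by the probability that the good is still available. Let $Q(\omega)$ be the probability of a sale in state $\omega$. The *surplus* is $\mathbb E[vQ]$, and it bounds the seller's profit.

The good remains available with positive probability in every state, so beliefs after almost every on-path display are non-degenerate. By Assumption 2, buyers then use a *cutoff* $u\in[0,n]$. They accept after the best $\lfloor u\rfloor$ signals, and with probability $u-\lfloor u\rfloor$ after the next one. The rate of sale is
$$q_u=\sum_{j}\min\{1,(u-j+1)^+\}f_j .$$
An *offer* is a pair $(p,u)$. A set of offers *slopes down* if $(p-p')(u-u')\le0$ for any two of them.

Call an equilibrium *regular* if:

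- **(R1)** almost every type that earns zero profit does not trade; and
- **(R2)** outside a null set of dates and types, the offers with positive cutoffs slope down.

**Lemma 1.** *If $v_S$ is constant or there are two states, then (R1) implies (R2). If $v_S$ is constant, every equilibrium with positive profit is regular.*

**Discussion.** The upper bounds below place no restriction on off-path beliefs. In the equilibria that attain them, buyers reject every unexpected display. This is optimal under the belief that the state is $\underline\omega$.

**Benchmark: Memoryless rules.** If all buyers use cutoff $u$ forever, the probability of a sale is $Q_u=q_u/(\lambda+q_u)$. Define
$$W_\lambda=\max_{u\in[0,n]}\mathbb E[vQ_u],\qquad W_0=\max_{\rho\in[0,\infty]}\mathbb E\Big[v\,\frac{\rho\varphi}{1+\rho\varphi}\Big].$$
Since $q_u/\varphi$ is decreasing in $\omega$, the logistic rule that agrees with $Q_u$ at $\omega_0$ trades more above $\omega_0$ and less below it. Hence $W_\lambda\le W_0$. The cutoff $u=\lambda\rho\le1$ reproduces the logistic rule, so $W_\lambda\to W_0$ as $\lambda\to0$.

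## 3 The best equilibrium

### 3.1 The seller cuts prices and never exits

**Lemma 2.** *Suppose the available offers slope down and allow a positive profit. Then, up to a null set of dates, every best reply offers the good forever, with a decreasing price and an increasing cutoff.*

The proof compares two orders of using a pair of offers. Whether the expensive offer should come first depends on the current belief but not on later plans. The key inequality, Lemma 4, shows that an offer worth using now should precede every cheaper one, provided prices fall afterwards. Backward induction then yields one optimal path with falling prices. A splicing argument extends the conclusion to all optimal paths. This extension is needed because an indifferent seller's choice matters for surplus.

### 3.2 No regular equilibrium beats a memoryless rule

**Theorem 1.** *Let $\lambda>0$. Suppose the seller has no type or there are two states.*

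1. *For every regular equilibrium there is a cutoff $u$ such that $v(\omega)\,(Q_u(\omega)-Q(\omega))\ge0$ on the support of $\mu$. In particular, the surplus is at most $W_\lambda$. Moreover, for $\omega>\omega'$ in the support,*
$$\frac{Q(\omega)}{1-Q(\omega)}\le\frac{\varphi(\omega)}{\varphi(\omega')}\cdot\frac{Q(\omega')}{1-Q(\omega')}.\tag{1}$$
2. *If $v_S$ is constant, a regular equilibrium with a single price has surplus $W_\lambda$.*

The odds of a sale equal the average rate of sale among unsold goods, divided by $\lambda$. In high states unsold goods tend to be fresh, and by Lemma 2 fresh goods carry high prices that few buyers accept. The seller's pricing therefore dampens the response of trade to the state. Holding the cutoff fixed removes this effect.

With commitment, the seller can wait for the best signal until a date $s$. For small $\lambda$ the odds are then close to $e^{s\varphi}-1$, and their ratio across states grows without bound in $s$. Inequality (1) says that equilibrium trade cannot accumulate evidence in this way.

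### 3.3 The seller's private information does not help

**Theorem 2.** *Allow any prior and a privately informed seller. Consider a sequence of equilibria along which $\lambda\to0$. The limit superior of the surplus is at most $W_0$ if either*

- *(a) the equilibria are regular, or*
- *(b) $v_S-\epsilon v_B$ is increasing for some $\epsilon>0$.*

*If the seller has no type or $v_S$ is constant, there are single-price regular equilibria whose surplus and profit both converge to $W_0$.*

Case (b) includes every market in which $v_S$ is a strictly increasing affine function of $v_B$. With no type, $W_0$ is then exactly the limit of the highest equilibrium surplus and of the highest equilibrium profit.

In the attaining equilibrium, buyers with the best signal are indifferent and accept with a small probability. The resulting risk of breakdown replaces the exit that the seller cannot promise. An efficient market withdraws the good at a fixed date. This equilibrium can only lose it at a constant rate.

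**Corollary 1.** *$W_0$ exceeds the no-information surplus $\max\{0,\mathbb Ev\}$ if and only if $\mathbb E[v/\varphi]<0<\mathbb E[v\varphi]$.*

For example, take two states with $\ell=\varphi(\bar\omega)/\varphi(\underline\omega)$. Let $G$ be the prior-weighted gain from trade in the high state and $L$ the prior-weighted loss in the low state. If $1/\ell<G/L<\ell$, the first-order condition gives
$$W_0=\frac{(\sqrt{\ell G}-\sqrt L)^2}{\ell-1}.$$

## 4 The cost of opacity

### 4.1 Memoryless rules attain half of the efficient surplus

In this section the seller has no type. Let $\bar V_\lambda$ be the supremum of the surplus over all strategy profiles, ignoring incentives. It bounds the commitment profit and equals it for small $\lambda$ (Preusser, 2025, Theorem 1).

**Theorem 3.** *For every $\lambda>0$, $W_\lambda\ge\bar V_\lambda/2$. For any $\lambda$, prior, signal distribution, and $v_B$, the ratio $W_\lambda/\bar V_\lambda$ tends to $1/2$ as a constant reservation value rises to $\mathbb E[v_B\varphi]/\mathbb E\varphi$.*

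The proof matches half of the planner's trade probability at $\omega_0$. The resulting memoryless rule trades at least half as often as the planner in every higher state, and at most half as often in every lower state.

By Theorems 1 and 2, the best equilibrium therefore secures half of the efficient surplus. This holds for every $\lambda$ if $v_S$ is constant, and in the limit for every increasing $v_S$. No such guarantee holds against a planner who also uses a seller's type. When $\mathbb E[v\varphi]\le0$ we have $W_0=0$, even if optimistic types should trade.

### 4.2 Decreasing reservation values

The inequality in Theorem 3 does not use Assumption 1, and the guarantee extends to Preusser's payoffs.

**Proposition 1.** *If $v_S$ is decreasing, there are equilibria whose profit has limit inferior at least $W_0$ as $\lambda\to0$. Moreover, $W_0\ge\bar V_\lambda/2$ for all $\lambda$.*

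In Preusser's equilibrium buyers earn nothing and the price is at most $\max v_S$. Its surplus is thus at most $\max v_S-\min v_S$, which vanishes as $v_S$ flattens. Rationing by buyers prevents this collapse.

**Remark.** The upper bounds need both Assumption 1 and (R1). Let $v_S=c-\xi(v_B-c)$ with $\xi\ge0$, and let $\mathbb E[vf_2]\le0<\mathbb E[v\varphi]$. At price $c$, both parties' payoffs are nonnegative multiples of $v$. It is then an equilibrium to post $c$ until the efficient exit date, with only the best signal accepting. The surplus tends to $\max_s\mathbb E[v(1-e^{-s\varphi})]$. This exceeds $W_0$, because a logistic rule is a mixture over exit dates and the best date is unique and finite. For $\xi=0$ the equilibrium violates (R1). For $\xi>0$ it is regular, but $v_S$ decreases.

The paper does not determine the best equilibrium for general decreasing $v_S$. Nor does it settle whether Theorem 1 holds without (R2), or with both a type and more than two states.

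## Appendix A. Proofs: the seller's problem

### A.1 Preliminaries

A *weight* $\nu$ is a measure with a continuous positive density with respect to $\mu$. Write $\nu(h)=\int h\,d\nu$ and $\mathbb E_\nu h=\nu(h)/\nu(1)$. Write $\nu\succeq\nu'$ if $d\nu/d\nu'$ is increasing, and $\nu\succ\nu'$ if it is strictly increasing. If $\nu\succeq\nu'$, then $\mathbb E_\nu h\ge\mathbb E_{\nu'}h$ for increasing continuous $h$. The inequality is strict if $\nu\succ\nu'$ and $h$ is not constant.

For $0<u<u'$, put $d=q_{u'}-q_u$ and $e=1-q_{u'}$. Assumption 2 gives three facts.

- The ratio $q_u/d$ is increasing, strictly if $u'>1$.
- If $u'<n$, the ratio $d/e$ is increasing, strictly if $u'\le1$.
- The rate $q_u$ is strictly increasing.

For an offer $a=(p_a,u_a)$, let $q_a=q_{u_a}$ and $\pi_a=(p_a-v_S)q_a$. Withholding is represented by the offer $(\max v_B,0)$. A *menu* is a compact set of offers that includes it. Along a measurable path $a_t=(p_t,u_t)$, write $q_t$ and $\pi_t$ for $q_{a_t}$ and $\pi_{a_t}$, and define
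$$S_t=e^{-\int_0^t(\lambda+q_s)ds},\qquad Q=\int_0^\infty q_tS_t\,dt,\qquad C=\int_0^\infty\pi_tS_t\,dt .$$
Let $J(\nu)$ be the supremum of $\nu(C)$ over paths in the menu. Let $\nu_t=S_t\nu$, and let $C_t$ be the function $C$ for the path restarted at $t$.

The menu of an equilibrium is the closure of the set of offers with positive cutoffs used outside a null set, together with withholding. A countable family of feasible step paths approximates every path in this menu. Hence almost every type's equilibrium path is optimal in it. Under (R2), the menu slopes down.

Say that $b$ *comes after* $a$ if $u_b\ge u_a$ and $p_b\le p_a$. This totally orders a downward-sloping menu. A *markdown* is a path with positive increasing cutoffs and decreasing prices up to some date $T\le\infty$, after which the good is withheld. It is *viable* for $\nu$ if $\nu_t(C_t)\ge0$ for all $t$.

Discrete time is also used. There a path is a finite sequence of offers, each period has length $\varepsilon<1/(1+\lambda)$, and $S_{k+1}=S_k(1-\varepsilon(\lambda+q_k))$. Integrals become sums multiplied by $\varepsilon$.

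In either setting, a markdown has the following properties.

- The function $Q$ is increasing in $\omega$, and $(1+\lambda)Q$ is either identically one or everywhere below one.
- For $s<t<T$, the ratio $q_tS_t/(q_sS_s)$ is decreasing in $\omega$.
- Consequently, the mean price conditional on a sale, $\bar p(\omega)$, is increasing. Note that $C=Q(\bar p-v_S)$.

**Lemma 3.** *Let $\nu\succeq\nu'$, and take a nonempty markdown with cutoffs at least $u>0$.*

*(a) If it is viable for $\nu$, it is viable for $\nu'$.*

*(b) If it is viable for $\nu'$, then $\nu(C)/\nu(q_u)\le\nu'(C)/\nu'(q_u)$. In continuous time this is strict if $\nu\succ\nu'$, $u<n$, and $\nu'(C)>0$.*

*(c) If $\nu'(C)\ge0$ and $\zeta\in\{1,1+\lambda\}$, then $\mathbb E_\nu[v_S+\zeta C]\ge\mathbb E_{\nu'}[v_S+\zeta C]$. This is strict if $\nu\succ\nu'$, $\nu'(C)>0$, and $Q$ is strictly increasing.*

*Proof.* For $t<T$, the ratio $r_t=\nu(q_tS_t)/\nu'(q_tS_t)$ is decreasing in $t$ and at most $r=\nu(q_u)/\nu'(q_u)$. Since $v_S$ is increasing,
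$$\nu(\pi_tS_t)\le r_t\,\nu'(\pi_tS_t).$$
A function with nonnegative tail integrals keeps this property when multiplied by a bounded, nonnegative, increasing function. (This integration-by-parts device is also used by Quah and Strulovici, 2009.) The multiplier $1/r_t$ gives (a), and the multiplier $r-r_t$ gives (b). Under the extra hypotheses in (b), $q_tS_t/q_u$ is strictly decreasing in $\omega$, so $r_t<r$ for all $t>0$. Tail integrals starting near zero are positive, which gives strictness.

For (c), put $z=\zeta Q$, so that $v_S+\zeta C=z\bar p+(1-z)v_S$. If $z\equiv1$, this is increasing. Otherwise let $P=\mathbb E_{z\nu'}\bar p$ and $P'=\mathbb E_{(1-z)\nu'}v_S$. Since $\nu'(C)\ge0$ and $z$ is increasing,
$$P\ge\mathbb E_{z\nu'}v_S\ge P' .$$
Passing from $\nu'$ to $\nu$ raises $P$, $P'$, and the mean of $z$. It therefore raises the mean of $z\bar p+(1-z)v_S$. Under the extra hypotheses, $P>P'$ and the mean of $z$ rises strictly. ∎

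### A.2 The key inequality

Given a weight $\nu$ and a continuation $C$, define
$$F(a)=\nu\big((\lambda+q_a)C-\pi_a\big),\qquad K_\nu(a,b)=\nu\big((\lambda+q_b)\pi_a-(\lambda+q_a)\pi_b\big).$$
The first is the loss from briefly using $a$ before the continuation. The second is the gain from using $a$ before $b$ rather than after it. It is antisymmetric and does not depend on $C$.

Let $0<u_a<u_b$ and $\Delta=p_a-p_b\ge0$. Put $d=q_b-q_a$ and $w=p_a-v_S$. Then
$$K_\nu(a,b)=\nu(dk),\qquad\text{where } k=\Delta\,\frac{q_b(\lambda+q_a)}{d}-\lambda w\ \text{ is increasing.}\tag{A.1}$$
Thus both $K_\nu(a,b)\ge0$ and $K_\nu(a,b)>0$ persist when $\nu$ rises in the order $\succeq$.

**Lemma 4.** *Let $a,b$ be as above. Let $C$ come from a possibly empty markdown whose offers come after $a$ and which is viable for $(1-q_a)\nu$. If $F(a)\le0$ and $F(a)\le F(b)$, then $K_\nu(a,b)\ge0$. In continuous time the inequality is strict if $\nu(C)>0$ and the markdown starts with cutoffs below $n$.*

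*Proof.* Normalize $\nu(1)=1$. Put $e=1-q_b$, $A=\nu(q_a)$, $D=\nu(d)$, $B=A+D$, and $\kappa=\nu(q_aq_b)/B$. For a function $h$, write $h_a=\mathbb E_{q_a\nu}h$ and $h_d=\mathbb E_{d\nu}h$; here $h$ will be $w$ or $C$. With $K=K_\nu(a,b)$,
$$K=\Delta B(\lambda+\kappa)-\lambda Dw_d,\qquad F(b)-F(a)=\Delta B-D(w_d-C_d).$$
Hence
$$K\ge-\lambda Dw_d\qquad\text{and}\qquad K\ge D\,[\kappa(w_d-C_d)-\lambda C_d].\tag{A.2}$$
If $C_d\le0$, one of these bounds is nonnegative.

Now let $C_d>0$. The condition $F(a)\le0$ reads
$$A\,[w_a-(1+\lambda)C_a]\ge\lambda\,[DC_d+\nu(eC)].$$
Lemma 3(c), applied to $q_a\nu\succeq d\nu$, gives $w_d-(1+\lambda)C_d\ge w_a-(1+\lambda)C_a$. Therefore
$$A(w_d-C_d)\ge\lambda\,[BC_d+\nu(eC)].\tag{A.3}$$
If $e\ne0$, then $(1-q_a)\nu\succeq e\nu$, so the markdown is viable for $e\nu$. Lemma 3(b), applied to $d\nu\succeq e\nu$, and the inequality $\mathbb E_{d\nu}q_a\le\kappa$ give
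$$\nu(eC)\ge\frac{\nu(eq_a)\,C_d}{\mathbb E_{d\nu}q_a}\ge\frac{(A-B\kappa)\,C_d}{\kappa}.\tag{A.4}$$
If $e=0$, the outer terms are both zero. Together, (A.3) and (A.4) give $\kappa(w_d-C_d)\ge\lambda C_d$. Hence $K\ge0$.

Under the extra hypotheses, $Q$ is strictly increasing. Let $C_d>0$. Then (A.3) is strict if $u_b>1$, and (A.4) is strict if $u_b\le1$. If instead $C_d\le0$, then $K=0$ requires $w_d=C_d=0$. In that case
$$0=C_d\le\mathbb E_{d\nu}[wQ]\le w_d\,\mathbb E_{d\nu}Q=0 .$$
Equality forces $w$ to be constant, hence zero. Then $C\le0$, contradicting $\nu(C)>0$. ∎

### A.3 Proof of Lemma 2

Fix a downward-sloping menu and a weight $\nu$ with $J(\nu)>0$.

**Step 1.** *Some markdown is optimal.*

In discrete time, maximize over sequences of at most $\varepsilon^{-2}$ offers. Among the shortest maximizers, choose one with the fewest pairs out of order. It contains no zero cutoff, and all its tails have nonnegative value.

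Suppose it is not a markdown. Let $b$, followed by $a$, be the last adjacent pair out of order. Let $\nu^0,\nu^1,\nu^2$ be the weights before $b$, before $a$, and after $a$. What follows $a$ is a markdown, viable for $\nu^2$, whose offers come after $a$. Evaluate $F$ at $\nu^1$ and this continuation.

Deleting $a$ changes the payoff by $\varepsilon F(a)$. Replacing $a$ with $b$ changes it by $\varepsilon(F(a)-F(b))$. Both changes are nonpositive. If $u_a<u_b$, then $\nu^2\succeq(1-q_a)\nu^1$, so Lemmas 3(a) and 4 give $K_{\nu^1}(a,b)\ge0$. By (A.1), $K_{\nu^0}(a,b)\ge0$. If $u_a=u_b$, this last inequality is immediate. Swapping the two offers changes the payoff by $\varepsilon^2K_{\nu^0}(a,b)\ge0$ and leaves fewer pairs out of order, a contradiction.

As $\varepsilon\to0$, discrete payoffs approach the continuous payoffs of the corresponding step paths, uniformly because $\lambda>0$. Such step paths approximate every path. So there is a maximizing sequence of markdowns. By Helly's theorem and dominated convergence, it has an optimal limit. An initial interval of zero cutoffs could be deleted at a gain, so the limit is a markdown. Being optimal, it is viable.

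**Step 2.** *First-order conditions.*

Along a path, let $F_t$ and $K_t$ be evaluated at $\nu_t$ and $C_t$. Differentiation gives
$$F_s(b)-F_t(b)=\int_s^tK_r(a_r,b)\,dr.\tag{A.5}$$
Inserting $b$ for a duration $h$ at date $t$ changes the payoff by $-hF_t(b)+o(h)$. At a left Lebesgue point of the path, deleting $[t-h,t]$ changes it by $hF_t(a_t)+o(h)$. Thus an optimal path satisfies
$$F_t(b)\ge0\ \text{ for all } t,b,\qquad F_t(a_t)=0\ \text{ at left Lebesgue points.}\tag{A.6}$$
By continuity, the first offer $a^*$ of an optimal markdown, meaning its right limit at zero, has $F_0(a^*)=0$. Since $J(\nu)>0$, its cutoff is positive. Lemma 3(a,b) now yields
$$\nu\succeq\nu',\ J(\nu)>0\quad\Longrightarrow\quad J(\nu')>0.\tag{A.7}$$
In particular $J(\nu_t)>0$ for all $t$. By (A.6), an optimal path has $u_t>0$ almost everywhere.

**Step 3.** *On any optimal path, for almost every $t$, $K_t(a_t,b)>0$ for all $b$ with $u_b>u_t$.*

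Take a Lebesgue point $t>0$ and put $a=a_t$. Replace the continuation by an optimal markdown for $\nu_t$, with first offer $a^*$. The spliced path is optimal, so along it $F_t(a)=F_t(a^*)=0$. Since $F_{t-h}(a^*)\ge0$, equation (A.5) gives $K_t(a,a^*)\ge0$.

If $u_{a^*}<u_a$, Lemma 4 gives $K_t(a^*,a)>0$, contradicting antisymmetry. If the cutoffs are equal, $F_t(a)=F_t(a^*)$ makes the prices equal. Thus $a^*$ comes after $a$. If $u_{a^*}<n$, Lemma 4 proves the claim at $t$. If $u_a=n$, there is nothing to prove.

There remain dates with $u_a<n=u_{a^*}$. At such a date it is optimal to use forever the highest-priced offer $b^*$ with cutoff $n$. With this continuation,
$$F_t(b)=-K_t(b,b^*)/(1+\lambda)\quad\text{for every } b.\tag{A.8}$$
Suppose there were two such dates $t<t'$. Then $K_{t'}(a_{t'},b^*)=0$. The function $k$ in (A.1) for this pair is not constant, since otherwise both prices would equal a constant $v_S$ and $J(\nu_{t'})=0$. Also $\nu_t\succ\nu_{t'}$. Hence $K_t(a_{t'},b^*)>0$, contradicting (A.6) and (A.8). So there is at most one such date.

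**Step 4.** *Every optimal path is monotone.*

Let $\bar u_t=\operatorname{ess\,sup}_{s\le t}u_s$. Suppose $u_t<\bar u_t$ at a Lebesgue point where Step 3 applies. By compactness, there are $s\le t$ and an offer $b$ with $u_b=\bar u_t$ and $F_s(b)=0$.

For almost every $r\le t$, we have $K_r(a_r,b)\ge0$. This follows from Step 3 if $u_r<u_b$. If $u_r=u_b$, it follows because (A.6) implies $p_r\ge p_b$. By (A.5) and (A.6), $F_t(b)=0$. But the derivative of $F_\cdot(b)$ at $t$ is $-K_t(a_t,b)<0$, contradicting (A.6).

Thus $u_t=\bar u_t$ almost everywhere. By (A.6), the price is almost everywhere the highest one available with that cutoff, so it is decreasing. ∎

### A.4 General menus and the proof of Lemma 1

For any menu $\mathcal M$, let $P(u)$ be the highest price among its offers with cutoff at least $u$. Let $\mathcal M^+$ be the closure of the graph of $P$. This menu slopes down. Its value satisfies $J^+\ge J$, since raising prices while holding cutoffs fixed helps the seller.

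**Lemma 5.** *If $v_S$ is constant or there are two states, then $J^+=J$. In general, $J^+(\nu)\le J(\nu)+O(\lambda)$, uniformly over menus and probability weights.*

*Proof.* Assume $J^+(\nu)>0$, and take an optimal markdown in $\mathcal M^+$. Almost everywhere, $p_t=P(u_t)$. If $a_t\notin\mathcal M$, then $P$ is constant on some interval $[u_t,u']$ with $u'>u_t$. Put $b=(p_t,u')$, $d=q_b-q_t$, and $R=v_S+C_t$. By (A.6),
$$\nu_t\big(q_t(p_t-R)\big)=\lambda\nu_t(C_t)>0,\qquad \nu_t\big(d(p_t-R)\big)=-F_t(b)\le0 .$$
These are incompatible if $d$ is proportional to $q_t$, which can be arranged when $u_t<1$. They are also incompatible if $R$ is increasing on the support of $\mu$.

Suppose $v_S$ is constant or there are two states. All prices on the path are at least $\min v_S$, since tails have positive value. For $\omega<\omega'$ in the support, $v_S(\omega)=\min v_S\le\bar p(\omega)$. Hence $R=Q\bar p+(1-Q)v_S$, computed for the continuation, is increasing on the support. The path therefore lies in $\mathcal M$, and $J^+=J$.

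In general the path lies in $\mathcal M$ while $u_t<1$. Let $b$ be its first offer afterwards. From then on, the probability of breakdown is at most $\lambda/\min\varphi$. The continuation is thus worth at most $p_b-v_S+O(\lambda)$ in each state. Some offer in $\mathcal M$ has price at least $p_b$ and cutoff at least one. Using it forever yields at least $p_b-v_S-O(\lambda)$. ∎

*Proof of Lemma 1.* Take a type with positive profit, and raise its prices to $P(u_t)$. Since $J^+=J$, this cannot raise its payoff. So its offers with positive cutoffs lie almost everywhere on the graph of the decreasing function $P$, which is common to all types. Under (R1), this gives (R2). If $v_S$ is constant and the expected profit is positive, some accepted price exceeds $v_S$. Then almost every type earns a positive profit, and (R1) holds. ∎

## Appendix B. Proofs: surplus

For states $\omega,\omega'$, define the increasing bijection $h_{\omega,\omega'}$ of $[0,1]$ by $q_u(\omega)=h_{\omega,\omega'}(q_u(\omega'))$. Its successive slopes are $f_j(\omega)/f_j(\omega')$. It is therefore concave if $\omega>\omega'$ and convex if $\omega<\omega'$.

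### B.1 Proof of Theorem 1

Let $\hat q=\lambda Q/(1-Q)$. For part 1 it suffices to show that
$$\hat q(\omega)\le h_{\omega,\omega'}(\hat q(\omega'))\qquad\text{for }\omega>\omega'.\tag{B.1}$$
Indeed, choose $u$ with $q_u(\omega_0)=\hat q(\omega_0)$. Applying (B.1) to $\omega$ and $\omega_0$ gives $Q\le Q_u$ above $\omega_0$ and $Q\ge Q_u$ below it. With two states, match at $\underline\omega$ instead, so that only the pair $(\bar\omega,\underline\omega)$ is needed. Inequality (1) follows because the initial slope of $h_{\omega,\omega'}$ is $\varphi(\omega)/\varphi(\omega')$.

*No type.* Either there is no trade or Lemma 2 applies. Since $1-Q=\lambda\int S_t\,dt$, the quantity $\hat q(\omega)$ is the average of $q_t(\omega)$ with weights $S_t(\omega)$. The rate $q_t(\omega)$ increases in $t$, while $S_t(\omega)/S_t(\omega')$ decreases in $t$. Switching to the weights $S_t(\omega')$ thus raises the average. Jensen's inequality gives (B.1).

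*Two states.* Let $z$ be the seller's posterior odds of the high state at a date and type. We claim that, outside a null set, higher odds go with weakly lower cutoffs. Discard discontinuity points of the paths and dates at which Step 3 of Appendix A.3 fails.

Suppose a seller with odds $z$ uses cutoff $u$, and one with odds $z'<z$ uses an offer $a$ with $u_a<u$. By (R1) and (A.7), both can earn a positive profit. If the first seller's odds ever reach $z'$, switch at that date to the second seller's continuation. The result is an optimal path whose cutoff falls, contradicting Lemma 2.

Otherwise the first seller's odds converge to some $z_\infty\ge z'$. This requires the offers to converge to an offer $b$ with cutoff $n$. Taking limits in (A.6), as in (A.8), gives $K(a,b)\le0$ at $z_\infty$. But Step 3 gives $K(a,b)>0$ at $z'$. This contradicts (A.1) and proves the claim.

Now $\hat q(\omega)$ is the average of $q_t(\omega)$ over dates and types, with weights $g(y|\omega)S_t(\omega)$. The ratio of these weights across the two states is proportional to $z$. By the claim, switching from the high-state to the low-state weights raises the average of $q_t(\bar\omega)$. Jensen's inequality again gives (B.1).

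*Part 2.* Let $v_S\equiv c$. If $W_\lambda=0$, take the equilibrium without trade. Otherwise let $u^*>0$ attain $W_\lambda$, and let $j=\lceil u^*\rceil$. For $u$ slightly below $u^*$,
$$0\le\mathbb E[v(Q_{u^*}-Q_u)]=\lambda(u^*-u)\,\mathbb E\Big[\frac{vf_j}{(\lambda+q_{u^*})(\lambda+q_u)}\Big].$$
The function $\lambda+q_u$ is strictly increasing and $v$ is single-crossing. Hence $\mathbb E[vf_j/(\lambda+q_{u^*})]>0$. The price
$$p^*=\frac{\mathbb E[v_Bf_j/(\lambda+q_{u^*})]}{\mathbb E[f_j/(\lambda+q_{u^*})]}$$
therefore exceeds $c$.

Let all types post $p^*$ forever, with one message. A buyer's interim weight is $\mu/(\lambda+q_{u^*})$, so signal $j$ is indifferent and cutoff $u^*$ is optimal. Let buyers reject all other displays. Since $p^*>c$, the seller's path is optimal. ∎

### B.2 Proof of Theorem 2

Consider a sequence of downward-sloping menus with $\lambda\to0$. Let each type follow an optimal path, and let it not trade if its value is zero. Write $Q_y$ for type $y$'s probability of sale, and put $\eta=\lambda/\min\varphi$.

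**Step 1.** *For fixed $y>y'$, $Q_y\le Q_{y'}+o(1)$ in every state.*

Assume $y$ trades. By (A.7), so does $y'$. Call an offer *slow* if $0<u\le1$. By Lemma 2, each path begins with a possibly empty slow phase.

Measure progress in this phase by the *exposure* $\gamma=\int u_t\,dt$. Per unit of exposure, sales occur at rate $\varphi$ and breakdowns at rate $\theta=\lambda/u$. Let $\Gamma_y,\Gamma_{y'}\in[0,\infty]$ be the exposures at which the two slow phases end, and let $\Gamma$ be the smaller one.

At a common exposure $\gamma\le\Gamma$, the two posteriors satisfy $\nu\succ\nu'$. They are proportional to $g(y|\cdot)e^{-\gamma\varphi}\mu$ and $g(y'|\cdot)e^{-\gamma\varphi}\mu$. Let $J,J'$ be the two values, and let $R,R'$ equal $v_S$ plus the respective continuations. For a slow offer $a$,
$$\frac{F(a)}{u_a\,\nu(\varphi)}=\theta_a\frac{J}{\nu(\varphi)}-p_a+\mathbb E_{\varphi\nu}R.\tag{B.2}$$
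By (A.6), the offer in use minimizes this expression among slow offers. Lemma 3(a,b) gives $J/\nu(\varphi)<J'/\nu'(\varphi)$. Adding the two optimality conditions shows that type $y'$ has the weakly lower $\theta$ at almost every $\gamma<\Gamma$. Thus $y'$ is weakly less likely to suffer a breakdown before exposure $\Gamma$.

It remains to bound the probability that $y'$ suffers a breakdown later. This is at most $\eta$ if $\Gamma=\Gamma_{y'}$, and at most $e^{-M\min\varphi}$ if $\Gamma>M$. So fix $M$, and suppose $\Gamma=\Gamma_y\le M$ and $\Gamma<\Gamma_{y'}$.

Let $b$ and $a$ be the first offers of $y$ and $y'$ after exposure $\Gamma$. Then $u_b\ge1$ and $a$ is slow. Put $H=\max|p_b-v_S|$. Type $y$'s later prices are at most $p_b$, its later breakdown probability is at most $\eta$, and $y'$ could use $b$ forever. Hence
$$R\le p_b+\eta H,\qquad 0<J\le p_b-\nu(v_S)+\eta H,\qquad J'\ge p_b-\nu'(v_S)-\eta H .$$
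Lemma 3(c) gives $\mathbb E_{\varphi\nu'}R'\ge\nu'(R')\ge p_b-\eta H$. Expression (B.2) is nonnegative for $y$ and zero for $y'$. Subtracting yields
$$\theta_a\Big(\frac{J'}{\nu'(\varphi)}-\frac{J}{\nu(\varphi)}\Big)\le2\eta H.\tag{B.3}$$

By compactness, $\nu(\varphi)-\nu'(\varphi)\ge\delta>0$ uniformly over $\Gamma\in[0,M]$. There are two cases.

- If $v_S\equiv c$, then $H=p_b-c>0$, and the bracket in (B.3) is at least $H(\delta-2\eta/\min\varphi)$.
- Otherwise we may also assume $\nu(v_S)-\nu'(v_S)\ge\delta$. For small $\lambda$ the bracket is then at least $J'-J\ge\delta-2\eta H$, and $H$ is bounded.

In both cases $\theta_a=O(\lambda)$. Cutoffs only rise, so the later breakdown probability of $y'$ is at most $\theta_a/\min\varphi=O(\lambda)$. Letting $\lambda\to0$ and then $M\to\infty$ proves the step.

**Step 2.** *The limit superior of $\mathbb E[vQ]$ is at most $W_0$.*

Fix $\omega>\omega'$. Put $\ell=\varphi(\omega)/\varphi(\omega')$ and $\Psi(x)=\ell x/(1-x+\ell x)$, a concave function. The no-type argument for (B.1) gives $Q_y(\omega)\le\Psi(Q_y(\omega'))$ for each $y$.

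The type distribution in state $\omega$ stochastically dominates that in state $\omega'$. Couple the two monotonically and use Step 1, dominated convergence, and Jensen's inequality:
$$Q(\omega)\le\int Q_y(\omega)\,g(y|\omega')\,dy+o(1)\le\Psi(Q(\omega'))+o(1).$$
With no type, this holds directly.

Choose $\rho\in[0,\infty]$ so that the logistic rule equals $Q$ at $\omega_0$. Applying the last display to $\omega$ and $\omega_0$ gives $vQ\le v\rho\varphi/(1+\rho\varphi)+o(1)$ in each state. Dominated convergence proves the step, and with it case (a).

**Step 3.** *Case (b).*

We may take $\epsilon<1$. Put $\epsilon'=\epsilon/(1-\epsilon)$. Then $\tilde v_S=v_S-\epsilon'v$ is increasing. Given any equilibrium with menu $\mathcal M$, consider an auxiliary seller with reservation value $\tilde v_S$ who faces $\mathcal M^+$. This seller maximizes true profit plus $\epsilon'$ times true surplus.

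For each type select an optimal markdown, or no trade if the value is zero. The selection can be made measurably, since monotone paths form a compact metric space by Helly's theorem. Let $\tilde\Pi,\tilde V$ be the resulting true profit and surplus. Let $\Pi,V$ be those of the equilibrium.

The equilibrium cutoffs are available in $\mathcal M^+$ at weakly higher prices. Hence
$$\tilde\Pi+\epsilon'\tilde V\ge\Pi+\epsilon'V .$$
Lemma 5 gives $\tilde\Pi\le\Pi+O(\lambda)$. Therefore $V\le\tilde V+O(\lambda)/\epsilon'$.

Steps 1 and 2 use only the seller's optimality and the monotonicity of the reservation value. They thus apply to the auxiliary seller, and $\limsup\tilde V\le W_0$.

**Step 4.** *Attainment.*

Assume $W_0>0$, as otherwise no trade suffices. Choose $u\le1$ to maximize $\mathbb E[vQ_u]$ among such cutoffs. The maximum tends to $W_0$. Let all types post $p=\mathbb E[v_BQ_u]/\mathbb E Q_u$ forever.

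The best signal is then indifferent, so cutoff $u$ is optimal. Profit equals surplus and is positive for small $\lambda$. Let buyers reject all other displays. With no type, Lemma 2 shows that posting $p$ forever is optimal. With constant $v_S$, it is optimal because $p>v_S$. ∎

*Proof of Corollary 1.* The logistic surplus is $\rho\,\mathbb E[v\varphi/(1+\rho\varphi)]$, and $1/(1+\rho\varphi)$ is decreasing. By single crossing and the limit $\rho\to0$, it is positive for some $\rho$ exactly when $\mathbb E[v\varphi]>0$.

Its excess over $\mathbb Ev$ is $-\mathbb E[(v/\varphi)\cdot\varphi/(1+\rho\varphi)]$, and $\varphi/(1+\rho\varphi)$ is increasing. By single crossing and the limit $\rho\to\infty$, the excess is positive for some $\rho$ exactly when $\mathbb E[v/\varphi]<0$. ∎

### B.3 Proof of Theorem 3

Take any strategy profile, with sale rates $q_t$ that need not come from cutoffs. Put $x_t=q_t(\omega_0)$ and $X_t=\int_0^tx_s\,ds$. By the Neyman–Pearson lemma, $q_t(\omega)\le h_{\omega,\omega_0}(x_t)$ if $\omega>\omega_0$, and the reverse holds if $\omega<\omega_0$. Let $\tau$ be the breakdown time. In this proof, $E$ denotes expectation over $\tau$.

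Define $\psi(r)=(1-r)/(1+r)$. The function $\log\psi$ is concave on $[0,1)$ and vanishes at zero. Assume $Q(\omega_0)>0$, since otherwise there is no trade. Define $r_0\in(0,1)$ by
$$\psi(r_0)=1-Q(\omega_0)=Ee^{-X_\tau}.$$
Sales occur at rate at most one, so $Q(\omega_0)\le1/(1+\lambda)$. This is equivalent to
$$1-\lambda r_0\ge(1+r_0)/2.\tag{B.4}$$

Choose $u$ with $q_u(\omega_0)=\lambda r_0$. Fix $\omega$, and put $r=q_u(\omega)/\lambda$, so that $2Q_u(\omega)=1-\psi(r)$. We show that $1-Q(\omega)\ge\psi(r)$ above $\omega_0$, and that the reverse holds below $\omega_0$. This gives $2\,\mathbb E[vQ_u]\ge\mathbb E[vQ]$.

Let $x\mapsto mx+\lambda\beta$ support $h_{\omega,\omega_0}$ at $\lambda r_0$. Then $\beta=r-mr_0$, and so
$$\beta(1-\lambda r_0)=r-r_0(m+\lambda\beta).\tag{B.5}$$

*Let $\omega>\omega_0$.* The claim is trivial if $r\ge1$, so let $r<1$. Concavity gives $\beta\ge0$ and $m+\lambda\beta\ge1$. By (B.4) and (B.5),
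$$1+\beta\le\frac{1-r_0+2r}{1+r_0}.\tag{B.6}$$
Both $e^{-mX_\tau}$ and $e^{-\lambda\beta\tau}$ decrease in $\tau$. By Chebyshev's covariance inequality,
$$1-Q(\omega)\ge E\big[e^{-mX_\tau}e^{-\lambda\beta\tau}\big]\ge\frac{Ee^{-mX_\tau}}{1+\beta}.\tag{B.7}$$
If $m\le1$, the numerator is at least $\psi(r_0)$. Then (B.6) and $r\ge r_0$ give
$$1-Q(\omega)\ge\frac{1-r_0}{1-r_0+2r}\ge\psi(r).$$
If $m>1$, Jensen's inequality and the concavity of $\log\psi$ give $Ee^{-mX_\tau}\ge\psi(r_0)^m\ge\psi(mr_0)$. The function
$$x\mapsto\frac{\psi(x)}{1+r-x}=\frac1{1+x}\cdot\frac{1-x}{1-x+r}\tag{B.8}$$
decreases on $[0,1)$ and equals $\psi(r)$ at $x=r$. Since $mr_0\le r$, again $1-Q(\omega)\ge\psi(r)$.

*Let $\omega<\omega_0$.* Now $r\le r_0$, $\beta\le0$, and $m+\lambda\beta\le1$. Inequality (B.6) reverses, which also shows $\beta>-1$. The two factors in (B.7) move in opposite directions, so (B.7) reverses too.

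If $m\ge1$, then $Ee^{-mX_\tau}\le\psi(r_0)$, and
$$1-Q(\omega)\le\frac{1-r_0}{1-r_0+2r}\le\psi(r).$$
If $m<1$, then $Ee^{-mX_\tau}\le\psi(r_0)^m\le\psi(mr_0)$. Since $mr_0\ge r$, the monotonicity of (B.8) gives $1-Q(\omega)\le\psi(r)$.

*Tightness.* Let $c^*=\mathbb E[v_B\varphi]/\mathbb E\varphi$ and $v_S\equiv c\uparrow c^*$. Then $\delta=\mathbb E[v\varphi]\downarrow0$, while $\mathbb E[v\varphi^2]$ tends to $\chi=\mathbb E[(v_B-c^*)\varphi^2]>0$. Trading with the best signal until date $\delta/\chi$ yields
$$\int_0^{\delta/\chi}e^{-\lambda t}\,\mathbb E[v\varphi e^{-t\varphi}]\,dt=\frac{\delta^2}{2\chi}+o(\delta^2).$$
At $c=c^*$, the logistic surplus is negative for every $\rho\in(0,\infty]$. By uniform convergence, its maximizers therefore tend to zero as $c\uparrow c^*$. Near zero it equals $\delta\rho-\chi\rho^2+O(\delta\rho^2+\rho^3)$. Hence $W_\lambda\le W_0=\delta^2/(4\chi)+o(\delta^2)$. ∎

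### B.4 Proof of Proposition 1

Assume $W_0>0$, and take $u\le1$ with $\mathbb E[vQ_u]>0$. Suppose buyers use cutoff $u$. Let $p(s)$ be the mean of $v_B$ conditional on a sale before date $s$. Let $c(s)$ be the mean of $v_S$ conditional on a sale at date $s$. Both are continuous, $c$ is increasing, and $p(s)\ge p(\infty)$. Also $p(0+)>c(0)$, because $\mathbb E[v\varphi]>0$.

Let $s^*$ be the first date at which $c(s)\ge p(s)$, with $s^*=\infty$ if there is none. The seller posts $p(s^*)$ until $s^*$, and buyers reject all other displays. The best signal is indifferent, so cutoff $u$ is optimal.

The seller's expected margin is nonnegative before exposure $us^*$ and nonpositive afterwards. Offering without pause until $s^*$ is therefore optimal. The seller could instead post $p(s^*)\ge p(\infty)$ forever, so the equilibrium profit is at least $\mathbb E[vQ_u]$. Maximizing over $u\le1$ and letting $\lambda\to0$ proves the first claim. The second follows from $W_0\ge W_\lambda$ and Theorem 3. ∎

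## References

Akkar, D. C. (2025). "The (Mis)use of Information in Decentralised Markets." arXiv:2506.06848.

Bose, S., G. Orosel, M. Ottaviani, and L. Vesterlund (2006). "Dynamic Monopoly Pricing and Herding." *RAND Journal of Economics* 37, 910–928.

Durvasula, N. and T. Roughgarden (2026). "The Price of Anarchy in Markets for Lemons." arXiv:2611.14858.

Guerrieri, V. and R. Shimer (2014). "Dynamic Adverse Selection: A Theory of Illiquidity, Fire Sales, and Flight to Quality." *American Economic Review* 104, 1875–1908.

Hellman, M. E. and T. M. Cover (1970). "Learning with Finite Memory." *Annals of Mathematical Statistics* 41, 765–782.

Hörner, J. and N. Vieille (2009). "Public vs. Private Offers in the Market for Lemons." *Econometrica* 77, 29–69.

Karlin, S. and H. Rubin (1956). "The Theory of Decision Procedures for Distributions with Monotone Likelihood Ratio." *Annals of Mathematical Statistics* 27, 272–299.

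Kaya, A. and K. Kim (2018). "Trading Dynamics with Private Buyer Signals in the Market for Lemons." *Review of Economic Studies* 85, 2318–2352.

Lauermann, S. and A. Wolinsky (2016). "Search with Adverse Selection." *Econometrica* 84, 243–315.

Lazear, E. P. (1986). "Retail Pricing and Clearance Sales." *American Economic Review* 76, 14–32.

Lehmann, E. L. (1988). "Comparing Location Experiments." *Annals of Statistics* 16, 521–533.

Mason, R. and J. Välimäki (2011). "Learning about the Arrival of Sales." *Journal of Economic Theory* 146, 1699–1711.

Preusser, J. (2025). "Waiting for Trade in Markets with Aggregate Uncertainty." arXiv:2508.06132.

Quah, J. K.-H. and B. Strulovici (2009). "Comparative Statics, Informativeness, and the Interval Dominance Order." *Econometrica* 77, 1949–1992.

Zhu, H. (2012). "Finding a Good Price in Opaque Over-the-Counter Markets." *Review of Financial Studies* 25, 1255–1285.
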